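# Heights of congruence lattices of semigroups without separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brookes, East, Miller, Mitchell and Ruškuc obtained height formulae for the one- and two-sided congruence lattices of a semigroup under a hypothesis called $\mathscr H$-separability. We remove this hypothesis. For two-sided congruences we prove an additive formula valid for every stable semigroup with finitely many $\mathscr J$-classes. For one-sided congruences we prove an exact shortest-path formula valid for every finite semigroup. Some optimisation is unavoidable unless P = NP: the height problem is NP-complete, even for left regular bands. We also obtain closed formulae for direct products of monoids and for sandwich semigroups of transformations.

## 1. Previous and new results

### 1.1 Notation

The height $\operatorname{Ht}P$ of a poset is the supremum of the sizes of its chains, with all infinite values written $\infty$. Put $\ell(P)=\operatorname{Ht}P-1$. For an equivalence $\sigma$, let $\#\sigma$ be its number of classes. Equality is denoted by $\Delta$.

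We use standard facts about Green's relations [3]. The Schützenberger group of an $\mathscr L$- or $\mathscr D$-class $K$ is written $\Gamma_K$. A semigroup is *stable* if $sx\mathrel{\mathscr J}x$ implies $sx\mathrel{\mathscr L}x$, and dually. Finite semigroups are stable, and $\mathscr J=\mathscr D$ in stable semigroups.

A *partial $S$-act* is a nonempty set $A$ with an action of the monoid $S^1$ on $A\cup\{0\}$ fixing $0$. For $C\subseteq A$, put $sC=\{sx:x\in C\}\setminus\{0\}$. The act is *transitive* if for all $x,y\in A$ some $s\in S^1$ satisfies $sx=y$.

A *congruence* of $A$ is an equivalence $\sigma$ on $A$ such that, whenever $x\mathrel\sigma y$ and $s\in S^1$, either $sx=sy=0$ or $sx\mathrel\sigma sy$. The congruences form a sublattice $\mathcal C(A)$ of the lattice of equivalences on $A$. Its greatest element is
$$\mu_A=\{(x,y):\text{for all }s\in S^1,\ sx=0\iff sy=0\}.$$
Put $c(A)=\ell(\mathcal C(A))$. The same notation applies to right and two-sided actions.

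Each $\mathscr L$-class is a transitive partial left act, with products that leave the class set to $0$. Likewise each $\mathscr J$-class carries a two-sided partial action. By [1, Lemma 2.3 and Theorems 6.1, 9.1],
$$\operatorname{Ht}\operatorname{LCong}(S)=\sum_{L\in S/\mathscr L}(1+c(L)),\qquad
\operatorname{Ht}\operatorname{Cong}(S)=\sum_{J\in S/\mathscr J}(1+c(J)),\tag{1}$$
whenever the sum in question has finitely many terms. All statements about left congruences have duals for right congruences.

### 1.2 The best previous results

An $\mathscr L$-class $L$ is *$\mathscr H$-separable* if $\mu_L=\mathscr H|_L$, and dually for $\mathscr R$-classes. A stable $\mathscr J$-class is $\mathscr H$-separable if all its $\mathscr L$- and $\mathscr R$-classes are. For such classes, Brookes, East, Miller, Mitchell and Ruškuc [1] proved
$$1+c(L)=\operatorname{Ht}\operatorname{Sub}(\Gamma_L),\qquad 1+c(J)=\operatorname{Ht}\operatorname{NSub}(\Gamma_J),\tag{2}$$
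where Sub and NSub denote the lattices of subgroups and normal subgroups. Their main formulae [1, Theorems 7.11, 9.10] assume $\mathscr H$-separability outside the minimal $\mathscr D$-class, whose contribution must be found separately. Their applications include all three heights for the full transformation monoid $\mathcal T_n$.

Dolinka, East and Ruškuc [2] later treated a non-separable family. They described the two-sided congruence lattice of the regular part of a variant of $\mathcal T_n$ and computed its height. I know of no general height theorem going beyond [1].

### 1.3 New results

For a stable $\mathscr J$-class $J$, the set $J/\mathscr R$ is a partial left act and $J/\mathscr L$ is a partial right act.

**Theorem A.** *For every stable semigroup $S$ with finitely many $\mathscr J$-classes,*
$$\operatorname{Ht}\operatorname{Cong}(S)=\sum_{J\in S/\mathscr J}\Big(\operatorname{Ht}\operatorname{NSub}(\Gamma_J)+c(J/\mathscr R)+c(J/\mathscr L)\Big).$$

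No separability, regularity or modularity is assumed, and the minimal class is included. The last two terms vanish when $J$ is $\mathscr H$-separable, which recovers the two-sided formula of [1].

Theorem A has no literal one-sided analogue. The Schützenberger groups and the actions on Green's classes do not determine $\operatorname{Ht}\operatorname{LCong}(S)$ (Example 9). To state the one-sided result, let $A$ be a finite transitive partial act.

* A *cell* is a nonempty set $sA$, with $s\in S^1$, of least possible size. Fix a cell $\Omega$. Let $G$ be the group of permutations of $\Omega$ induced by elements of $S^1$, and let $\mathcal B$ be the lattice of $G$-invariant equivalences on $\Omega$.
* Let $W$ be the set of two-element subsets of $A$ that lie in a $\mu_A$-class but in no cell. Draw an arrow from $\pi\in W$ to $s\pi$ whenever $s\pi\in W$. A *knot* is a strongly connected component of this digraph with at least two vertices. Let $\mathcal K$ be the set of knots.
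* Give $\mathcal P=\mathcal B\times2^{\mathcal K}$ the product order. For $d=(\beta,Q)\in\mathcal P$, let $\theta_d$ be the least congruence that contains $\beta$ and identifies the pairs in the knots in $Q$.
* Starting from $\theta_d$, repeatedly unite two classes whenever the result is a congruence, until this is impossible. The outcome $\nu_d$ is independent of the choices (Lemma 4).

Define
$$w(d,d')=\max\{0,\ \#\nu_d-\#(\nu_d\vee\theta_{d'})-1\},\qquad
\delta(A)=\min\sum_{i=1}^t w(d_{i-1},d_i),$$
where the minimum is over chains $d_0<\dots<d_t$ from the bottom to the top of $\mathcal P$.

**Theorem B.**

1. *Every finite transitive partial act satisfies $c(A)=|A|-\#\mu_A-\delta(A)$. Hence every finite semigroup satisfies*
$$\operatorname{Ht}\operatorname{LCong}(S)=|S|-\sum_{L\in S/\mathscr L}\big(\#\mu_L-1+\delta(L)\big).$$
2. *If $A$ has no knots, then $\mathcal P=\mathcal B$, and $\delta(A)$ is unchanged if each $\nu_\beta$ is replaced by*
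$$\hat\nu_\beta=\{(x,y):\text{for all }t\in S^1\text{ with }tA\subseteq\Omega,\ \ tx=ty=0\text{ or }tx\mathrel\beta ty\}.$$
3. *Let $L$ be an $\mathscr L$-class of a finite semigroup $S$. If $L$ is regular or $\mathscr H$-separable, then its cells are its $\mathscr H$-classes and $\mathcal B\cong\operatorname{Sub}(\Gamma_L)$. If $L$ is $\mathscr H$-separable, or $S$ is locally inverse, then $L$ has no knots.*

Here *locally inverse* means regular with $eSe$ inverse for every idempotent $e$. This includes all completely simple and completely $0$-simple semigroups. For locally inverse semigroups the formula is therefore an explicit optimisation over subgroup chains. Theorem B also evaluates the last two terms of Theorem A for finite $S$. For infinite $S$ we claim no one-sided extension of [1] beyond Corollary 2.

Let $\operatorname{fvs}(D)$ be the least size of a set of vertices meeting all directed cycles of a digraph $D$.

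**Theorem C.** *From a nonempty loopless digraph $D$ one can construct in polynomial time a left regular band $B$, all of whose knots have size two, such that*
$$\operatorname{Ht}\operatorname{LCong}(B)=\operatorname{Ht}\operatorname{Cong}(B)=|B|-\operatorname{fvs}(D).$$
*Given the multiplication table of a semigroup and an integer $k$, deciding whether the height is at least $k$ is NP-complete, for each of the three congruence lattices.*

Finally, let $X,Y$ be finite sets with $|X|=m$ and $|Y|=n$, and let $a:Y\to X$ have rank $r\ge2$. The *sandwich semigroup* $\mathcal T^a_{XY}$ consists of all maps $X\to Y$ under $f\star g=fag$, with maps composed from left to right. When $X=Y$ it is a variant of $\mathcal T_n$.

Let $e_q$ be the $q$th elementary symmetric function of the sizes of the kernel classes of $a$. Write $S(m,q)$ for Stirling numbers of the second kind and $\mathcal S_q$ for the symmetric group. Put
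$$h_q=\operatorname{Ht}\operatorname{Sub}(\mathcal S_q),\qquad z_q=\operatorname{Ht}\operatorname{NSub}(\mathcal S_q),\qquad k_q=S(r,q)\,q^{m-r},$$
$$u_q=q!\,S(r,q)-h_q,\qquad v_q=q!\tbinom rq-h_q.$$
By [4], $h_q$ is $\lceil3q/2\rceil$ minus the number of ones in the binary expansion of $q$. Also $(z_q)=(1,2,3,4,3,3,\dots)$.

**Theorem D.** *We have*
$$\operatorname{Ht}\operatorname{LCong}(\mathcal T^a_{XY})=n^m-n^r+\sum_{q=1}^r\binom nq h_q,$$
$$\operatorname{Ht}\operatorname{RCong}(\mathcal T^a_{XY})=n^m-r^m+1+\sum_{q=1}^rS(m,q)h_q,$$
$$\begin{aligned}\operatorname{Ht}\operatorname{Cong}(\mathcal T^a_{XY})=n^m+1+\sum_{q=1}^r\Big[&z_q+k_q-S(r,q)+e_q-\tbinom rq-q!\,e_qk_q\\&-\big(\tbinom nq-e_q\big)u_q-\big(S(m,q)-k_q\big)v_q\Big].\end{aligned}$$

The case $m=n=r$ gives [1, Theorems 1.3, 1.4]. In contrast to [2], Theorem D covers the whole variant, including its non-regular elements, and all three lattices.

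**Sources of ideas.** Section 2 is in the spirit of Goursat's lemma and of linked triples for Rees matrix semigroups [3, §3.5]. Restricting congruences to minimal images is a standard technique, as are relations of the type $\hat\nu_\beta$; compare [5, 6]. One-sided congruences of Rees matrix semigroups were studied by Oehmke [7].

## 2. Commuting actions and Theorem A

Suppose monoids $M$ and $N$ act partially on $A$, on the left and right respectively, with $(sx)t=s(xt)$ on $A\cup\{0\}$. Assume:

* **(a)** for all $x,y\in A$ there are $s\in M$ and $t\in N$ with $y=sxt$;
* **(b)** $sx\ne0$ implies $x\in Msx$, and $xt\ne0$ implies $x\in xtN$.

For $x,y\in A$, write $x\mathrel{\mathscr L}y$ if $y\in Mx$, and $x\mathrel{\mathscr R}y$ if $y\in xN$. By (b) these are equivalences. By (a), every $\mathscr L$-class meets every $\mathscr R$-class. Put $\mathscr H=\mathscr L\cap\mathscr R$.

If $y=xt$ and $x=yt'$, then $sy=(sx)t$ and $sx=(sy)t'$. Thus $\mathscr R$ is a congruence for the $M$-action, and $A/\mathscr R$ is a partial $M$-act. Dually, $A/\mathscr L$ is a partial $N$-act. A nonzero product $sx$ stays in $L_x$, and a nonzero product $xt$ stays in $R_x$. Hence $\mathscr H$ belongs to $\mathcal C(A)$, the lattice of congruences for both actions. For the same reasons, $\sigma\cap\mathscr L\in\mathcal C(A)$ whenever $\sigma\in\mathcal C(A)$.

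**Lemma 1.** *With $[\Delta,\mathscr H]$ taken in $\mathcal C(A)$,*
$$c(A)=\ell([\Delta,\mathscr H])+c(A/\mathscr R)+c(A/\mathscr L).$$

*Proof.* For $\alpha\in\mathcal C(A/\mathscr R)$ and $\beta\in\mathcal C(A/\mathscr L)$, the relation
$$\{(x,y):R_x\mathrel\alpha R_y\text{ and }L_x\mathrel\beta L_y\}$$
is a congruence containing $\mathscr H$. Since every $\mathscr L$-class meets every $\mathscr R$-class, this embeds the poset $\mathcal C(A/\mathscr R)\times\mathcal C(A/\mathscr L)$ in the interval above $\mathscr H$. That proves $\ge$.

For the converse, every $\sigma\in\mathcal C(A)$ has the following lifting property:
$$x\mathrel\sigma y\text{ and }x'\mathrel{\mathscr L}x\quad\Longrightarrow\quad x'\mathrel\sigma y'\text{ for some }y'\mathrel{\mathscr L}y.\tag{3}$$
Indeed, write $x'=sx$ and take $y'=sy$, which is nonzero because $sx$ is.

Put $\sigma_{\mathscr L}=\{(L_x,L_y):x\mathrel\sigma y\}$. By (3) this relation is transitive, so it is a congruence of $A/\mathscr L$. Define $\sigma_{\mathscr R}$ dually. We claim that, for $\sigma,\tau\in\mathcal C(A)$,
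$$\sigma\subseteq\tau,\quad\sigma_{\mathscr L}=\tau_{\mathscr L},\quad\sigma\cap\mathscr L=\tau\cap\mathscr L\quad\Longrightarrow\quad\sigma=\tau.\tag{4}$$
Let $x\mathrel\tau y$. By $\sigma_{\mathscr L}=\tau_{\mathscr L}$ and (3), there is $y'\mathrel{\mathscr L}y$ with $x\mathrel\sigma y'$. Then $(y',y)\in\tau\cap\mathscr L\subseteq\sigma$, so $x\mathrel\sigma y$. This proves (4).

Now consider the order-preserving map
$$\mathcal C(A)\to[\Delta,\mathscr H]\times\mathcal C(A/\mathscr R)\times\mathcal C(A/\mathscr L),\qquad
\sigma\mapsto\big(\sigma\cap\mathscr H,\ (\sigma\cap\mathscr L)_{\mathscr R},\ \sigma_{\mathscr L}\big).$$
Suppose $\sigma\subseteq\tau$ have the same image. The dual of (4), applied to $\sigma\cap\mathscr L\subseteq\tau\cap\mathscr L$, shows that these two congruences are equal. Then (4) gives $\sigma=\tau$. So the map is injective on chains, which proves $\le$. ∎

*Proof of Theorem A.* Apply Lemma 1 to a $\mathscr J$-class $J$, with $M=N=S^1$. The partial actions commute because $x,sxt\in J$ implies $sx,xt\in J$. Condition (a) is the definition of $\mathscr J$, and (b) is stability. For every stable $\mathscr J$-class, $[\Delta,\mathscr H]\cong\operatorname{NSub}(\Gamma_J)$ by [1, Proposition 9.4]. Now use (1). ∎

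**Corollary 2.** *Let $h$ denote the height of the left, right or two-sided congruence lattice. Let $S$ and $T$ be monoids with finite numbers $n_S$ and $n_T$ of $\mathscr L$-, $\mathscr R$- or $\mathscr J$-classes, respectively. Then*
$$h(S\times T)=n_T\,h(S)+n_S\,h(T)-n_Sn_T.$$

*Proof.* The relevant classes of $S\times T$ are the products $K\times K'$ of classes of the factors. Let $M$ consist of the relevant translations of the first coordinate, and $N$ of those of the second. These act transitively on $K$ and $K'$, so (a) and (b) hold. The relation $\mathscr H$ of Lemma 1 is equality here, so $c(K\times K')=c(K)+c(K')$. Sum using (1). ∎

**Remark 3.** In [1, Corollary 9.5], additivity of length across $\mathscr H$ is obtained when $\mathscr H$ is a modular element. Lemma 1 shows that additivity always holds, although modularity can fail.

For example, let $G=\mathcal S_3$, let $K\le G$ have order two, and put $U=\{(k,k):k\in K\}$. The coset space $A=(G\times G)/U$ is a $(G,G)$-biact, and is a $\mathscr J$-class of the semigroup $G\cup A\cup\{0\}$ in which $A^2=\{0\}$. The lattice $\mathcal C(A)$ is the subgroup interval $[U,G\times G]$, and $\mathscr H$ corresponds to $K\times K$. This element has two distinct comparable complements: the diagonal of $G\times G$, and the group of pairs of equal sign. So it is not modular.

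## 3. Merges and loss

In this section $A$ is a finite partial act and $\mu=\mu_A$. For congruences $\sigma\subseteq\tau$ put
$$\operatorname{loss}(\sigma,\tau)=\max\{0,\#\sigma-\#\tau-1\}.$$
A *path* is a weakly increasing finite sequence of congruences. Its loss is the sum of the losses of its steps. A path from $\Delta$ to $\mu$ with $k$ strict steps has loss $|A|-\#\mu-k$. Therefore
$$\text{the least loss of a path from }\Delta\text{ to }\mu\text{ is }|A|-\#\mu-c(A).\tag{5}$$

As an equivalence, $\tau$ is generated by $\sigma$ and $\#\sigma-\#\tau$ further pairs. The same pairs generate $\tau\vee\rho$ over $\sigma\vee\rho$. Hence, for every congruence $\rho$,
$$\operatorname{loss}(\sigma\vee\rho,\tau\vee\rho)\le\operatorname{loss}(\sigma,\tau).\tag{6}$$

Write $\sigma\rightsquigarrow\tau$ if there is a path of loss zero from $\sigma$ to $\tau$. Each strict step of such a path unites exactly two classes.

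**Lemma 4.** *For every congruence $\sigma$ there is a greatest congruence $\sigma^*$ with $\sigma\rightsquigarrow\sigma^*$. The map $\sigma\mapsto\sigma^*$ preserves order. Every congruence $\rho$ with $\sigma\subseteq\rho\subseteq\sigma^*$ satisfies $\rho\rightsquigarrow\sigma^*$. In particular, $\nu_d=\theta_d^*$ is well defined.*

*Proof.* By (6), $\sigma\rightsquigarrow\tau$ implies $\rho\rightsquigarrow\tau\vee\rho$ for every $\rho\supseteq\sigma$. So the finite set $\{\tau:\sigma\rightsquigarrow\tau\}$ is closed under joins, and has a greatest element $\sigma^*$. For $\rho\supseteq\sigma$ we then have $\rho\rightsquigarrow\sigma^*\vee\rho$, which gives the remaining assertions. ∎

**Lemma 5.** *Let $\eta$ be an equivalence on $A$ such that $sx=sy$ whenever $x\mathrel\eta y$ and $s\in S$. Then $c(A)=|A|-\#\eta+c(A/\eta)$.*

*Proof.* Every equivalence contained in $\eta$ is a congruence, so $\Delta\rightsquigarrow\eta$. Thus any path from $\eta$ to $\mu$ extends to a path from $\Delta$ with the same loss. Conversely, joining a path from $\Delta$ to $\mu$ with $\eta$ does not increase its loss, by (6). So the least loss is the same for $A$ and $A/\eta$. Apply (5) to both. ∎

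## 4. Proof of Theorem B

Let $A$ be finite and transitive.

**Lemma 6.**

1. *If $C$ is a cell and $s\in S^1$, then either $sC=\varnothing$ or $s$ maps $C$ bijectively onto a cell. Hence each cell lies in a $\mu$-class, and the cells cover $A$.*
2. *For each cell $C$ there are $s,t\in S^1$ such that $tA=tC=\Omega$ and $st$ fixes $C$ pointwise.*

*Proof.* (1) If $C=uA$, then $sC=(su)A$ has at most $|C|$ elements. By minimality it has either none or exactly $|C|$. The cells cover $A$ by transitivity.

(2) Write $\Omega=uA$. By transitivity some $v\in S^1$ sends a point of $C$ to a point not killed by $u$. Put $t=uv$. Then $\varnothing\ne tC\subseteq tA\subseteq\Omega$, so these three sets are equal by (1). In the same way some $s_0$ maps $\Omega$ onto $C$. If $s_0t$ has order $k$ as a permutation of $C$, take $s=(s_0t)^{k-1}s_0$. ∎

In particular, $\mu$ contains all the pairs used to define $\theta_d$, so $\theta_d$ exists.

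A congruence that identifies one pair in a knot identifies every pair in it. Define the *trace* of a congruence by
$$\operatorname{tr}\sigma=\big(\sigma|_\Omega,\ \{\text{knots whose pairs are identified by }\sigma\}\big)\in\mathcal P.$$
This map preserves order, and sends $\Delta$ and $\mu$ to the bottom and top of $\mathcal P$.

**Lemma 7.** *If $\sigma\subseteq\tau$ and $\operatorname{tr}\sigma=\operatorname{tr}\tau$, then $\sigma\rightsquigarrow\tau$.*

*Proof.* Suppose $\sigma\ne\tau$. Let $U$ be the set of two-element sets identified by $\tau$ but not by $\sigma$.

No member of $U$ lies in a cell. Indeed, suppose $x\mathrel\tau y$ with $x,y$ in a cell $C$, and take $s,t$ as in Lemma 6(2). Then $(tx,ty)\in\tau|_\Omega=\sigma|_\Omega$, and applying $s$ gives $x\mathrel\sigma y$. Thus $U\subseteq W$. Since the traces agree, no member of $U$ belongs to a knot.

Reachability is therefore a partial order on $U$. Choose $\{x,y\}\in U$ from which no other member of $U$ is reachable. For each $s\in S^1$ we then have
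$$sx=sy=0,\qquad\text{or}\qquad sx\mathrel\sigma sy,\qquad\text{or}\qquad\{sx,sy\}=\{x,y\}.$$
So uniting the $\sigma$-classes of $x$ and $y$ gives a congruence. It lies between $\sigma$ and $\tau$, and hence has the same trace. Induct on $\#\sigma-\#\tau$. ∎

*Proof of Theorem B(1).* We use only the following properties of the family $(\nu_d)$:

* **(N1)** $d\le d'$ implies $\nu_d\subseteq\nu_{d'}$;
* **(N2)** $\theta_d\rightsquigarrow\nu_d$;
* **(N3)** $\theta_d\subseteq\sigma\subseteq\nu_d$ whenever $d=\operatorname{tr}\sigma$.

The first two follow from Lemma 4. If $d=\operatorname{tr}\sigma$, then $\theta_d\subseteq\sigma$ and $\operatorname{tr}\theta_d=d$. Lemma 7 gives $\theta_d\rightsquigarrow\sigma$, which proves (N3).

Let $d_0<\dots<d_t$ run from the bottom to the top of $\mathcal P$. Then $\theta_{d_0}=\Delta$, and $\nu_{d_t}=\mu$ by (N3). By (N1), (N2) and (6), there is a path
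$$\Delta\rightsquigarrow\nu_{d_0}\subseteq\nu_{d_0}\vee\theta_{d_1}\rightsquigarrow\nu_{d_1}\subseteq\nu_{d_1}\vee\theta_{d_2}\rightsquigarrow\cdots\rightsquigarrow\nu_{d_t}=\mu.$$
Its loss is $\sum_iw(d_{i-1},d_i)$. So the least loss is at most $\delta(A)$.

Conversely, let $\Delta=\sigma_0\subseteq\dots\subseteq\sigma_k=\mu$ be any path, and put $d_i=\operatorname{tr}\sigma_i$. Fix $i$ and write $\nu=\nu_{d_{i-1}}$. By (N3), $\sigma_{i-1}\subseteq\nu$ and $\theta_{d_i}\subseteq\sigma_i$. Hence (6) gives
$$\operatorname{loss}(\sigma_{i-1},\sigma_i)\ge\operatorname{loss}(\nu,\nu\vee\sigma_i)\ge\operatorname{loss}(\nu,\nu\vee\theta_{d_i})=w(d_{i-1},d_i).$$
Deleting repetitions from $(d_i)$ leaves a chain from the bottom to the top of $\mathcal P$. So the path has loss at least $\delta(A)$. The result follows from (5) and (1). ∎

*Proof of Theorem B(2).* Let $T=\{t\in S^1:tA\subseteq\Omega\}$, so that $TS^1\subseteq T$. By Lemma 6, for each $z\in A$ some $t\in T$ has $tz\ne0$.

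The relation $\hat\nu_\beta$ is an equivalence. Suppose $(x,y)\in\hat\nu_\beta$ and $sx\ne0$. Choose $t\in T$ with $tsx\ne0$. Then $tsy\ne0$, so $sy\ne0$. Since $Ts\subseteq T$, we also have $(sx,sy)\in\hat\nu_\beta$. Thus $\hat\nu_\beta$ is a congruence.

Each $t\in T$ either kills $\Omega$ or acts on it as an element of $G$, and the second case occurs. Hence $\hat\nu_\beta|_\Omega=\beta$. If there are no knots, it follows that $\theta_\beta\subseteq\hat\nu_\beta$ have the same trace, and Lemma 7 gives (N2). Properties (N1) and (N3) are immediate from the definition of $\hat\nu_\beta$. So the preceding proof applies to the family $(\hat\nu_\beta)$. ∎

*Proof of Theorem B(3).* By Green's Lemma, if $x,sx\in L$, then $s$ maps $H_x$ bijectively onto $H_{sx}$. So every cell is a union of $\mathscr H$-classes, and the $\mathscr H$-classes in $L$ all have the same size.

If $L$ contains an idempotent $e$, stability gives $eL=H_e$ in the partial act. If $L$ is $\mathscr H$-separable, every cell lies in an $\mathscr H$-class by Lemma 6. In either case, since the cells cover $L$, they are exactly the $\mathscr H$-classes. Then $G$ is the left Schützenberger group of $\Omega$. It acts regularly, so $\mathcal B\cong\operatorname{Sub}(\Gamma_L)$. In the separable case $W=\varnothing$, so there are no knots.

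Now let $S$ be locally inverse, and suppose $\{x,y\}$ belongs to a knot. Following a cycle in the knot gives an element of $S$ that permutes $\{x,y\}$. Its idempotent power $e$ fixes both $x$ and $y$. Choose inverses $x'$ of $x$ and $y'$ of $y$, and put $f=xx'e$ and $g=yy'e$. These are idempotents of $eSe$, so $fg=gf$. Also $fx=x$ and $gy=y$, whence $f\mathrel{\mathscr R}x$ and $g\mathrel{\mathscr R}y$.

Since $fx\in L$ and $x\mathrel{\mu_L}y$, we have $fgy=fy\in L$. So $fg$ lies in the $\mathscr J$-class of $f$ and $g$. By stability,
$$x\mathrel{\mathscr R}f\mathrel{\mathscr R}fg=gf\mathrel{\mathscr R}g\mathrel{\mathscr R}y.$$
Thus $x$ and $y$ lie in one $\mathscr H$-class, which is a cell. This contradicts $\{x,y\}\in W$. ∎

**Example 8 (separable classes).** Let $L$ be $\mathscr H$-separable. Every congruence lies in $\mathscr H$, and by Lemma 6(2) it is determined by its restriction to $\Omega$. Hence $\hat\nu_K=\theta_K$ for all $K\le\Gamma_L$. The weight of a subgroup chain with $t$ steps telescopes to $|L|-\#\mu_L-t$. So Theorem B gives $c(L)=\ell(\operatorname{Sub}\Gamma_L)$, as in (2).

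**Example 9 (Rees matrix semigroups).** Let $S$ be a finite completely simple or completely $0$-simple semigroup, with group $G$ and $\Lambda\times I$ sandwich matrix $(p_{\lambda i})$. Each nonzero $\mathscr L$-class is a copy of $I\times G$, with action $(j,h,\lambda)(i,g)=(j,hp_{\lambda i}g)$.

For $K\le G$, the classes of $\theta_K$ are the sets $\{i\}\times gK$, and $\hat\nu_K$ is the kernel of the map
$$(i,g)\mapsto(p_{\lambda i}gK)_{\lambda\in\Lambda}.$$
Suppose $K$ is normal. Let $n(K)$ be the number of columns of the matrix modulo $K$, counted up to right multiplication by $G/K$. Then $G/K$ acts freely on the $\hat\nu_K$-classes with $n(K)$ orbits. For $K<K'$ the weight in Theorem B(2) is therefore
$$w(K,K')=n(K)\big(|G:K|-|G:K'|\big)-1.$$

For instance, if $S$ is completely simple and $|G|=p$ is prime, then
$$\operatorname{Ht}\operatorname{LCong}(S)=|\Lambda|\big(p|I|-(p-1)n(1)+1\big).$$
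Over $G=\{\pm1\}$, the matrices $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ give heights $8$ and $6$. These two semigroups have the same groups and the same actions on Green's classes.

## 5. Proof of Theorem C

Let $D$ have vertex set $V$. Let $N_v$ be the set of out-neighbours of $v$, so that $v\notin N_v$. Put
$$p_v=\{\varnothing,\{v\}\},\qquad q_v=\{N_v,\,N_v\cup\{v\}\},\qquad X=\bigcup_{v\in V}(p_v\cup q_v).$$
Thus $X$ consists of at most $3|V|+1$ subsets of $V$. Define maps $X\to X$ by
$$f_v(x)=x\cap\{v\},\qquad g_v(x)=N_v\cup(x\cap\{v\}),$$
and put $B_v=\{f_v,g_v\}$. Let $B$ consist of all these maps and all constant maps, composed from right to left.

If $f,g\in B_v$, then $fg=f$. Every other product is constant. Hence $B$ is a semigroup satisfying $f^2=f$ and $fgf=fg$; that is, it is a left regular band. Its $\mathscr R$-relation is trivial. Its $\mathscr L$-classes, which are also its $\mathscr J$-classes, are the sets $B_v$ and the set of constants.

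Each $B_v$ has at most two elements and $\mu_{B_v}$ is universal, so $1+c(B_v)=|B_v|$. The constants form an act isomorphic to $X$. By (1) and Theorem A,
$$\operatorname{Ht}\operatorname{LCong}(B)=\operatorname{Ht}\operatorname{Cong}(B)=|B|-\big(|X|-1-c(X)\big).$$
Since $\mu_X$ is universal, by (5) it remains to show that the least loss for $X$ is $\operatorname{fvs}(D)$.

For an equivalence $\sigma$ on $X$, let $U(\sigma)\subseteq V$ be the union of the symmetric differences of all $\sigma$-related sets. Then $U(\sigma\vee\tau)=U(\sigma)\cup U(\tau)$. By the definition of the maps,
$$\sigma\text{ is a congruence}\iff\sigma\text{ identifies each of the pairs }p_v,q_v\text{ for every }v\in U(\sigma).\tag{7}$$
Write $\sigma[v]$ for the least equivalence that contains $\sigma$ and identifies each of these two pairs. By (7), if $\sigma$ is a congruence, then so is $\sigma[v]$.

*The least loss is at most $\operatorname{fvs}(D)$.* Let $F$ be a smallest set of vertices meeting all cycles. List $V$ with $F$ first, and with every other vertex after all its out-neighbours. For $U\subseteq V$, let $\kappa_U$ be the congruence defined by $x\setminus U=y\setminus U$.

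Let $U$ be the set of vertices preceding $v$. By (7), every equivalence between $\kappa_U[v]$ and $\kappa_{U\cup\{v\}}$ is a congruence. Hence
$$\kappa_U\subseteq\kappa_U[v]\rightsquigarrow\kappa_{U\cup\{v\}}.$$
The first step adds two pairs, so has loss at most one. If $v\notin F$, then $N_v\subseteq U$, so $p_v$ and $q_v$ join the same two $\kappa_U$-classes and the loss is zero. Concatenating these paths gives a path from $\Delta$ to $\mu_X$ of loss at most $|F|$.

*The least loss is at least $\operatorname{fvs}(D)$.* Take a longest chain $\Delta=\sigma_0\subset\dots\subset\sigma_k=\mu_X$. Let $i=i(v)$ be the first index with $v\in U(\sigma_i)$. Then $\sigma_{i-1}\subsetneq\sigma_{i-1}[v]\subseteq\sigma_i$, so $\sigma_i=\sigma_{i-1}[v]$. Thus $U(\sigma_i)=U(\sigma_{i-1})\cup\{v\}$, and the indices $i(v)$ are distinct.

Let $F$ be the set of vertices $v$ for which step $i(v)$ has positive loss. The chain has loss at least $|F|$. If $v\notin F$ and $i=i(v)$, then $p_v$ and $q_v$ join the same two $\sigma_{i-1}$-classes. Membership of $v$ is constant on each of these classes, so $\varnothing$ and $N_v$ lie in the same one. Hence $N_v\subseteq U(\sigma_{i-1})$, which means that $i(u)<i(v)$ for every $u\in N_v$. Therefore $D-F$ is acyclic, and $|F|\ge\operatorname{fvs}(D)$.

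This proves the height formula.

We next identify the knots. Every element of $B$ sends a pair in $X$ to a singleton, to some $p_v$, or to some $q_v$. It sends $p_v$ and $q_v$ to singletons or to members of $\{p_v,q_v\}$. So the knots of $X$ are the sets $\{p_v,q_v\}$ with $N_v\ne\varnothing$. The classes $B_v$ contain at most one pair and have no knots.

Deciding whether $\operatorname{fvs}(D)\le k$ is NP-complete [8]. This gives hardness for left and two-sided congruences, and the opposite semigroup gives it for right congruences. Finally, a chain of equivalences on $S$ has at most $|S|$ members, and compatibility can be checked in polynomial time. So all three problems lie in NP. ∎

**Remark 10.** Knot size two is the exact threshold for the hardness of the one-sided problem for bands. If $S$ is finite and $\mathscr H$-trivial, then $s^k=s^{k+1}$ for large $k$, so $G$ is trivial. Lemma 6(2) and transitivity show that $G$ is transitive on $\Omega$, so $\mathcal B$ has one element. If there are also no knots, then $\delta(L)=0$ for every $L$, and
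$$\operatorname{Ht}\operatorname{LCong}(S)=|S|-\sum_L(\#\mu_L-1),$$
which is computable in polynomial time.

## 6. Proof of Theorem D

Let $S=\mathcal T^a_{XY}$ and $Z=Ya$, so that $|Z|=r$. Put $\varepsilon_1=1$ and $\varepsilon_q=0$ for $q>1$.

We use the following facts from [1, §10.1]. All $\mathscr L$-classes of $\mathcal T_r$ are $\mathscr H$-separable, as are all its $\mathscr R$-classes of rank at least two. Its right act of constant maps has exactly two congruences. Consequently, for an $\mathscr L$-class $L$, an $\mathscr R$-class $R$ and the $\mathscr J$-class $J$ of rank $q$ in $\mathcal T_r$,
$$1+c(L)=h_q,\qquad1+c(R)=h_q+\varepsilon_q,\qquad c(J/\mathscr R)=0,\qquad c(J/\mathscr L)=\varepsilon_q.\tag{8}$$
Green's relations on $S$ are known (see [9] for variants), and we derive what we need as we go.

**Left congruences.** As $s$ ranges over $S$, the map $sa$ ranges over all maps $X\to Z$. So $S\star f$ consists of all maps from $X$ into $Zf$. It follows that the sets
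$$L_C=\{f:Xf=Zf=C\}\qquad(C\subseteq Y,\ 1\le q=|C|\le r)$$
are $\mathscr L$-classes, and that all other $\mathscr L$-classes are singletons.

The product $s\star f$ depends on $f$ only through $f|_Z$. So Lemma 5 applies to the kernel of $f\mapsto f|_Z$ on $L_C$. The quotient consists of the $q!\,S(r,q)$ surjections $Z\to C$, on which $s$ acts by precomposition with $(sa)|_Z$. These restrictions range over all self-maps of $Z$, so the quotient is a rank-$q$ $\mathscr L$-class of $\mathcal T_r$. By (8),
$$1+c(L_C)=|L_C|-u_q.\tag{9}$$
Now (1) gives the height $n^m-\sum_q\binom nq u_q$. Since $\sum_q\binom nq q!\,S(r,q)=n^r$, this is the first formula.

**Right congruences.** The set $f\star S$ consists of all $g$ with $\ker g\supseteq\ker(fa)$. So the sets
$$R_\kappa=\{f:\ker f=\ker(fa)=\kappa\},$$
where $\kappa$ is a partition of $X$ into $q\le r$ blocks, are $\mathscr R$-classes. All other $\mathscr R$-classes are singletons.

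The product $f\star s$ depends on $f$ only through $fa$. Apply Lemma 5 to the kernel of $f\mapsto fa$ on $R_\kappa$. The quotient consists of the $q!\binom rq$ maps $X\to Z$ with kernel $\kappa$, under postcomposition by all self-maps of $Z$. This is a rank-$q$ $\mathscr R$-class of $\mathcal T_r$. By (8),
$$1+c(R_\kappa)=|R_\kappa|-v_q+\varepsilon_q.\tag{10}$$
The height is therefore $n^m+1-\sum_qS(m,q)v_q$. Since $\sum_qS(m,q)\,q!\binom rq=r^m$, this is the second formula.

**Two-sided congruences.** An element of $L_C$ lies in some $R_\kappa$ exactly when $a$ is injective on $C$. There are $e_q$ such sets $C$ of size $q$. An element of $R_\kappa$ lies in some $L_C$ exactly when every block of $\kappa$ meets $Z$. There are $k_q$ such partitions with $q$ blocks. Any such $L_C$ and $R_\kappa$ with the same $q$ meet in $q!$ elements. The $\mathscr J$-classes are therefore of four kinds, and we compute their contributions by Theorem A.

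1. For each $q$ there are $\binom nq-e_q$ classes $L_C$ with $a$ not injective on $C$. Their $\mathscr R$-classes are singletons. By (9), each contributes $|L_C|-u_q$.

2. For each $q$ there are $S(m,q)-k_q$ classes $R_\kappa$ with some block of $\kappa$ disjoint from $Z$. This forces $q\ge2$. Their $\mathscr L$-classes are singletons. By (10), each contributes $|R_\kappa|-v_q$.

3. For each $q$, the remaining sets $L_C$ together form one class $J_q$, of size $q!\,e_qk_q$. Its Schützenberger group is $\mathcal S_q$, since right multiplication induces every permutation of $C$.

   Apply Lemma 5 to $J_q/\mathscr R$ via $\kappa\mapsto\kappa|_Z$, and to $J_q/\mathscr L$ via $C\mapsto Ca$. The quotients are the corresponding acts for the rank-$q$ class of $\mathcal T_r$, of sizes $S(r,q)$ and $\binom rq$. By (8), $J_q$ contributes
$$z_q+\big(k_q-S(r,q)\big)+\big(e_q-\tbinom rq+\varepsilon_q\big).$$

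4. Every other class is a singleton and contributes $1$.

Start from $|S|=n^m$ and add, for each class, its contribution minus its size. This gives the third formula. ∎

For example, for a variant of $\mathcal T_4$ with a sandwich element of rank three, the left, right and two-sided heights are $220$, $209$ and $149$.

## References

1. M. Brookes, J. East, C. Miller, J. D. Mitchell and N. Ruškuc, *Heights of one- and two-sided congruence lattices of semigroups*, Pacific J. Math. 333 (2024), 17–57. Numbering follows arXiv:2310.08229.
2. I. Dolinka, J. East and N. Ruškuc, *Congruences of maximum regular subsemigroups of variants of finite full transformation semigroups*, arXiv:2403.05191.
3. J. M. Howie, *Fundamentals of Semigroup Theory*, Oxford University Press, 1995.
4. P. J. Cameron, R. Solomon and A. Turull, *Chains of subgroups in symmetric groups*, J. Algebra 127 (1989), 340–352.
5. P. P. Pálfy and P. Pudlák, *Congruence lattices of finite algebras and intervals in subgroup lattices of finite groups*, Algebra Universalis 11 (1980), 22–27.
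6. S. Margolis and B. Steinberg, *On the minimal faithful degree of Rhodes semisimple semigroups*, arXiv:2302.06539.
7. R. H. Oehmke, *Right congruences and semisimplicity for Rees matrix semigroups*, Pacific J. Math. 54 (1974), no. 2, 143–164.
8. R. M. Karp, *Reducibility among combinatorial problems*, in *Complexity of Computer Computations*, Plenum, 1972, 85–103.
9. I. Dolinka and J. East, *Variants of finite full transformation semigroups*, Internat. J. Algebra Comput. 25 (2015), 1187–1222.
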